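\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Pa}{\mathcal P}
\newcommand{\tmin}{\tau_{\min}}

\title{Dynamic Prediction Equilibria Beyond Causal and Continuous Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynamic prediction equilibrium (DPE), the agents of a fluid queuing network keep choosing routes that are shortest according to their own forecasts. Graf, Harks, Kollias and Markl proved that a DPE exists if the predictors are causal and continuous and the inflow rates are locally $p$-integrable for some $p>1$. We strengthen this theorem in two directions. First, we prove existence on the whole time axis for all locally integrable inflow rates, without causality and without assuming that the flow terminates. Second, for locally square-integrable inflow rates, we show that an arbitrary Borel measurable causal predictor admits an exact DPE almost surely if its observations carry an arbitrarily small Brownian error. Finally, we settle existence for the linear predictor, which their theorem leaves undecided. A DPE exists in every acyclic network, but there is a network with six nodes, one directed cycle and continuous inflow rates that has none.
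\end{abstract}

\tableofcontents

\section{Introduction}

Navigation devices choose routes from forecasts of congestion, and these choices create the congestion that is being forecast. Graf, Harks, Kollias and Markl~\cite{GHKM} captured this feedback in Vickrey's queuing model by the notion of a \emph{dynamic prediction equilibrium} (DPE). Each commodity has a predictor for future queue lengths, and at every node its agents enter the first edge of a path with the earliest predicted arrival time.

The main theorem of~\cite{GHKM} guarantees a DPE under four assumptions. The network inflow rates are locally $p$-integrable for some $1<p<\infty$. The predictors are \emph{causal}, that is, they use only the past. They are \emph{$p$-continuous}. Finally, they respect the first-in-first-out (FIFO) rule. Two of the predictors studied in that paper violate these assumptions: the perfect predictor is not causal, and the linear predictor, which extrapolates the current slope of a queue, is not continuous. Learned models such as decision trees are not continuous either.

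The strongest extension known to us is due to Graf, Harks and Markl~\cite{GHM}. It still requires $1<p<\infty$ and a continuity condition. On an infinite time horizon, it also requires either causality or a guarantee that the flows terminate in finite time. There is no such guarantee if the inflow never stops, and termination can fail even for a finite flow volume when agents are myopic~\cite{GHS}.

\subsection{Our Contribution}

\paragraph{Existence Without Causality.}
Our main result, Theorem~\ref{thm:main}, gives a DPE on $[0,\infty)$ for arbitrary locally integrable inflow rates. It lets every node advance its own time horizon, and it asks for continuity only with respect to the part of the flow that is currently being constructed. In its simplest form (Corollary~\ref{cor:measure}), it says that a weak form of continuity is sufficient on its own. This contains the theorem of~\cite{GHKM}. It also covers populations that mix perfectly informed and myopic agents, and it yields tolled dynamic equilibria for never-ending inflow, whose existence was raised as a question in~\cite{RSV}.

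\paragraph{Existence Without Continuity.}
A simple threshold predictor may have no DPE~\cite[Section~4.1]{GHKM}. Theorem~\ref{thm:noise} shows that such failures disappear under measurement noise. Let the inflow rates be locally square-integrable, and let the predictors be arbitrary Borel functions of the observed history. If the observations are perturbed by a Brownian error of any positive intensity, then an exact DPE exists for almost every error path. The predictors may in addition depend continuously on the current inflow rates.

\paragraph{The Linear Predictor.}
Our two existence theorems give a DPE for the linear predictor in every acyclic network, and almost surely in every network with noisy queue measurements (Corollary~\ref{cor:linear}). Theorem~\ref{thm:counter} shows that one cannot do without both restrictions. With exact measurements, a single directed cycle can destroy all equilibria.

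\subsection{Related Work}

Existence of equilibria in the full information model was established by Meunier and Wagner~\cite{MW}, by Cominetti, Correa and Larr\'e~\cite{CCL} and by Sering~\cite{Sering}. For several origin--destination pairs, these results concern inflow during a bounded period. Graf, Harks and Sering~\cite{GHS} treated instantaneous information by repeatedly extending partial equilibria, and~\cite{GHKM} carried this method over to predictors.

The proof of Theorem~\ref{thm:main} borrows the extension method from these works, and from~\cite{GHM} the use of a fixed point argument on edge inflows. Its additional ingredients are a compact set of flows on the entire time axis and the node-dependent horizons. The framework of~\cite{GHM} includes physical models that we do not consider. It is also not tied to FIFO or to uniform convergence of predictions, so we claim no novelty for dropping these two assumptions alone.

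The stochastic prediction equilibria of~\cite{GHM} involve noise that varies among the agents and is averaged into a splitting ratio. In Theorem~\ref{thm:noise}, all agents see the same error path and nothing is averaged. That noise can restore the solvability of a discontinuous differential equation is a classical phenomenon (see, e.g.,~\cite{Davie}). Our proof adapts the standard construction of weak solutions by Girsanov's theorem~\cite{KS}, which Carmona and Lacker~\cite{CL} used for mean field games.

\section{The Flow Model}

We use the model of~\cite{GHKM}. Let $G=(V,E)$ be a finite directed graph with capacities $\nu_e>0$ and transit times $\tau_e>0$, and let $\tmin:=\min_e\tau_e$. We write $\delta_v^+$ and $\delta_v^-$ for the edges leaving and entering $v$. Each commodity $i$ of a finite set $I$ has a source $s_i$, a sink $t_i\neq s_i$ reachable from $s_i$, and a locally integrable network inflow rate $u_i\geq0$. All rates vanish at negative times, and rates that agree almost everywhere are identified.

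Locally integrable edge inflow rates $f^+_{i,e}\ge0$ determine a \emph{deterministic flow} $f=(f^+,f^-)$. Capital letters denote integrals from $0$, and omitting the index $i$ denotes summation over the commodities. The queue lengths and exit times are
\begin{equation}\label{eq:queue}
q_e(\theta)=\max_{0\le\xi\le\theta}\int_\xi^\theta (f_e^+-\nu_e),
\qquad T_e(\theta)=\theta+\tau_e+\frac{q_e(\theta)}{\nu_e}.
\end{equation}
We need the following standard facts~\cite{CCL,Sering}. The function $T_e$ is continuous, non-decreasing and maps $[0,\infty)$ onto $[\tau_e,\infty)$. The outflow rates vanish before time $\tau_e$ and satisfy
\begin{equation}\label{eq:outflow}
0\le f^-_{i,e}\le\nu_e,\qquad F^-_{i,e}(T_e(\theta))=F^+_{i,e}(\theta).
\end{equation}
The queue length is locally absolutely continuous, and almost everywhere
\begin{equation}\label{eq:slope}
q_e'=\begin{cases} f_e^+-\nu_e,&\text{if } q_e>0,\\ (f_e^+-\nu_e)^+,&\text{if } q_e=0.\end{cases}
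\end{equation}
In particular, the inflow into $e$ until time $\theta$ determines $q_e$ until time $\theta$ and the outflow until time $\theta+\tau_e$.

The \emph{node inflow rate} is
$b_{i,v}(\theta,f):=\mathbf 1_{v=s_i}u_i(\theta)+\sum_{e\in\delta^-_v}f^-_{i,e}(\theta)$.
A deterministic flow is \emph{feasible} if $\sum_{e\in\delta_v^+}f^+_{i,e}\le b_{i,v}$ holds almost everywhere for all $i$ and $v$, with equality for $v\ne t_i$.

All node inflow rates are bounded by the locally integrable function
\[
\beta(\theta):=\sum_{i\in I}u_i(\theta)+\sum_{e\in E}\nu_e .
\]
Let $K$ be the set of deterministic flows with $f^+_{i,e}\le\beta$ for all $i$ and $e$. It contains every feasible flow. We identify $f\in K$ with its vector $F^+$ of cumulative inflows. This makes $K$ a subset of the Fr\'echet space $C([0,\infty))^{I\times E}$, with the topology of locally uniform convergence.

\begin{lemma}\label{lem:K}
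The set $K$ is convex and compact. If $f^k\to f$ in $K$, then
\begin{enumerate}
\item[(i)] $q^k_e\to q_e$ and $F^{k,-}_{i,e}\to F^-_{i,e}$ locally uniformly, and
\item[(ii)] $\int\psi f^{k,\pm}_{i,e}\to\int\psi f^\pm_{i,e}$ for every bounded measurable $\psi$ with bounded support.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K$ is described by $F^+(0)=0$ and
$0\le F^+_{i,e}(\theta')-F^+_{i,e}(\theta)\le\int_\theta^{\theta'}\beta$ for $\theta\le\theta'$.
Hence it is convex and closed, and it is compact by the Arzel\`a--Ascoli theorem.

(i). By~\eqref{eq:queue}, $q_e^k\to q_e$ and $T_e^k\to T_e$ locally uniformly. The claim for the outflows follows because~\eqref{eq:outflow} gives
\[
\bigl|F^{k,-}_{i,e}(T_e(\theta))-F^-_{i,e}(T_e(\theta))\bigr|
\le \nu_e\bigl|T_e(\theta)-T^k_e(\theta)\bigr|+\bigl|F^{k,+}_{i,e}(\theta)-F^+_{i,e}(\theta)\bigr|.
\]

(ii). For step functions $\psi$, this follows from the convergence of the cumulative flows. Step functions are dense in $L^1([0,M],\beta\,d\theta)$ for every $M$, and all rates involved lie between $0$ and $\beta$.
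\end{proof}

\section{Dynamic Prediction Equilibria}

A \emph{predictor} assigns a number $\hat q_{i,e}(\theta,\bar\theta,f)\ge0$ to a flow $f$ and times $\theta\ge\bar\theta\ge0$. It is the queue length that commodity $i$, at time $\bar\theta$, expects on $e$ at time $\theta$. The predicted exit time is
$\hat T_{i,e}(\theta,\bar\theta,f):=\theta+\tau_e+\hat q_{i,e}(\theta,\bar\theta,f)/\nu_e$.
The predictor \emph{respects FIFO} if this is non-decreasing in $\theta$. It is \emph{causal} if it depends on $f$ only through the restriction of $f$ to $[0,\bar\theta]$. The \emph{cost} of a walk $P=(e_1,\dots,e_m)$ at time $\theta$ is its predicted arrival time
\[
C_{i,P}(\theta,f):=\bigl(\hat T_{i,e_m}(\cdot,\theta,f)\circ\dots\circ\hat T_{i,e_1}(\cdot,\theta,f)\bigr)(\theta).
\]

Let $V_i$ be the set of nodes on some $s_i$-$t_i$-walk, and let $V_i^\circ:=V_i\setminus\{t_i\}$. For $v\in V_i^\circ$, let $\Pa_{i,v}$ be the set of simple $v$-$t_i$-paths. An edge $e\in\delta^+_v$ is \emph{active} for $i$ at time $\theta$ if $v\in V_i^\circ$ and $e$ is the first edge of a cheapest path in $\Pa_{i,v}$. Equivalently, the \emph{gap}
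\[
\Delta_{i,e}(\theta,f):=\min\Bigl\{1,\ \min_{P\in\Pa_{i,v}\text{ starting with }e}C_{i,P}(\theta,f)-\min_{P\in\Pa_{i,v}}C_{i,P}(\theta,f)\Bigr\}
\]
is zero. Here the gap is $1$ if $v\notin V_i^\circ$ or if no path in $\Pa_{i,v}$ starts with $e$.

\begin{definition}
A feasible flow $f$ is a \emph{dynamic prediction equilibrium (DPE)} if $f^+_{i,e}(\theta)\,\Delta_{i,e}(\theta,f)=0$ for all $i$, all $e$ and almost all $\theta\ge0$.
\end{definition}

\begin{remark}\label{rem:active}
In~\cite{GHKM}, an edge $vw$ is active if $vw$ followed by a best simple $w$-$t_i$-path costs the same as a cheapest path in $\Pa_{i,v}$. Under FIFO, deleting a cycle from a walk never increases its cost. Hence an edge that is active in our sense is then also active in theirs, and our existence results yield DPE in their sense. The non-existence result will be proved for both definitions.
\end{remark}

The head of an active edge lies in $V_i$. Thus a flow that uses only active edges sends nothing of commodity $i$ into a node outside $V_i$, and nothing out of such a node or out of $t_i$. Consequently, $f\in K$ is a DPE if, for all $i$ and $v$ and almost all $\theta$,
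\begin{align}
\sum_{e\in\delta_v^+}f^+_{i,e}(\theta)&=b_{i,v}(\theta,f) &&\text{if } v\in V_i^\circ,\label{eq:E1}\\
f^+_{i,e}(\theta)\,\Delta_{i,e}(\theta,f)&=0 &&\text{for all } e\in\delta_v^+.\label{eq:E2}
\end{align}

\section{Existence of Dynamic Prediction Equilibria}

We first prove the general theorem and derive a condition on the predictors that is easy to check. We then turn to discontinuous predictors.

\subsection{Existence of DPE Using a Fixed Point Theorem}

Our tool is the Kakutani--Fan--Glicksberg theorem~\cite[Corollary~17.55]{AB}.

\begin{theorem}\label{thm:KFG}
Let $K'$ be a non-empty compact convex subset of a locally convex Hausdorff space. Every correspondence from $K'$ to $K'$ with closed graph and non-empty convex values has a fixed point.
\end{theorem}

We build the flow in stages, with a separate time horizon at each node.

\begin{definition}
A \emph{schedule} is a family of horizons $H^n_v\in[0,\infty]$, $n\ge0$, $v\in V$, such that $0=H_v^0\le H_v^1\le\cdots$ tends to $\infty$ for every $v$, and
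\begin{equation}\label{eq:schedule}
H^n_w\le H^n_v+\tau_e\qquad\text{for all $n$ and all } e=vw\in E.
\end{equation}
We set $D^n_v:=[H^{n-1}_v,H^n_v)$. Two flows \emph{agree up to stage $n$} if, for every edge $vw$, their inflow rates into $vw$ coincide on $[0,H^n_v)$.
\end{definition}

Below, convergence \emph{locally in measure} means convergence in Lebesgue measure on every bounded subset.

\begin{definition}\label{def:along}
The costs are \emph{continuous along the schedule} if $C_{i,P}(\cdot,f)$ is measurable for all $f\in K$, and the following holds for every $n\ge1$. Let $f,f^1,f^2,\ldots\in K$ agree up to stage $n-1$, and let $F^{k,+}_{j,e}\to F^+_{j,e}$ pointwise on $[0,H^n_v)$ for all $j\in I$ and $e=vw\in E$. Then
\[
C_{i,P}(\cdot,f^k)\to C_{i,P}(\cdot,f)\quad\text{locally in measure on } D_v^n
\]
for all $i\in I$, $v\in V_i^\circ$ and $P\in\Pa_{i,v}$.
\end{definition}

The dependence on earlier stages is unrestricted, and within a stage the costs may depend on the future. The choice $H^1_v=\infty$ is allowed.

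\begin{theorem}\label{thm:main}
Let the network inflow rates be locally integrable. If the costs are continuous along some schedule, then a DPE exists on $[0,\infty)$. The same holds for arbitrary real-valued costs $C_{i,P}(\theta,f)$ with this property, whether or not they arise from predictors.
\end{theorem}

Fix such a schedule. We call $f\in K$ an \emph{$n$-partial DPE} if \eqref{eq:E1} and~\eqref{eq:E2} hold for all $i$ and $v$ and almost all $\theta<H^n_v$. We show that this property survives later changes of the flow, and that it can be extended by one stage.

\begin{lemma}\label{lem:stable}
If $f$ is an $n$-partial DPE and $g\in K$ agrees with $f$ up to stage $n$, then $g$ is an $n$-partial DPE.
\end{lemma}

\begin{proof}
On an edge $e=vw$, the outflows of $f$ and $g$ coincide until $H_v^n+\tau_e$. By~\eqref{eq:schedule}, the node inflow rates at every node $w$ therefore coincide until $H_w^n$. Now apply Definition~\ref{def:along} to the constant sequence $f^k=g$ at the stages $1,\dots,n$. It shows that the costs of $f$ and $g$ at every node $v$ coincide almost everywhere on $[0,H^n_v)$.
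\end{proof}

\begin{lemma}\label{lem:extend}
For every $(n-1)$-partial DPE $f$, there is an $n$-partial DPE that agrees with $f$ up to stage $n-1$.
\end{lemma}

\begin{proof}
Let $K'$ consist of all $g\in K$ with $g^+_{i,e}=f^+_{i,e}$ outside $D_v^n$ for all $i$ and $e=vw$. This set contains $f$, and it is convex and compact by Lemma~\ref{lem:K}. For $g\in K'$, let $\Psi(g)$ consist of all $h\in K'$ such that, for all $i$ and $v$ and almost all $\theta\in D^n_v$,
\[
\sum_{e\in\delta_v^+}h^+_{i,e}(\theta)=b_{i,v}(\theta,g)\ \text{ if } v\in V_i^\circ,
\qquad
h^+_{i,e}(\theta)\,\Delta_{i,e}(\theta,g)=0\ \text{ for all } e\in\delta_v^+ .
\]

\begin{claim}
The correspondence $\Psi$ has non-empty convex values and a closed graph.
\end{claim}

\begin{proof}
The conditions are linear in $h$, so $\Psi(g)$ is convex. To find an element, fix an order on $E$. At each $v\in V_i^\circ$ and $\theta\in D_v^n$, send all of $b_{i,v}(\theta,g)$ into the first edge that is active with respect to $g$. The resulting rates are measurable and bounded by $\beta$.

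Since $K'$ is metrizable, it suffices to test closedness on sequences. Let $g^k\to g$ and $h^k\to h$ with $h^k\in\Psi(g^k)$. The first condition passes to the limit by Lemma~\ref{lem:K}(ii). For the second, fix $e=vw$ and a bounded interval $J\subseteq D_v^n$. The gaps are Lipschitz functions of the costs, so $\Delta_{i,e}(\cdot,g^k)\to\Delta_{i,e}(\cdot,g)$ in measure on $J$. Using Lemma~\ref{lem:K}(ii) and $h^{k,+}_{i,e}\Delta_{i,e}(\cdot,g^k)=0$, we obtain
\[
\int_J h^+_{i,e}\,\Delta_{i,e}(\cdot,g)
=\lim_k\int_J h^{k,+}_{i,e}\,\Delta_{i,e}(\cdot,g)
\le\limsup_k\int_J\beta\,\bigl|\Delta_{i,e}(\cdot,g)-\Delta_{i,e}(\cdot,g^k)\bigr|.
\]
The right-hand side is zero by dominated convergence, because gaps lie in $[0,1]$. The integrand on the left is non-negative, so it vanishes almost everywhere. Thus $h\in\Psi(g)$.
\end{proof}

Theorem~\ref{thm:KFG} provides $g\in\Psi(g)$. This flow satisfies \eqref{eq:E1} and~\eqref{eq:E2} on each $D_v^n$ by the definition of $\Psi$, and on each $[0,H_v^{n-1})$ by Lemma~\ref{lem:stable}.
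\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The zero flow $f^0$ is a $0$-partial DPE. Lemma~\ref{lem:extend} yields $n$-partial DPE $f^n$, each agreeing with its predecessor up to stage $n-1$. Since $H_v^n\to\infty$, there is an $f\in K$ that agrees with every $f^n$ up to stage $n$. By Lemma~\ref{lem:stable}, $f$ is an $n$-partial DPE for all $n$, and hence a DPE.
\end{proof}

\subsection{A Sufficient Regularity Condition}

\begin{definition}
A predictor is \emph{Carath\'eodory} if, for every $f\in K$, the value $\hat q_{i,e}(\bar\theta+h,\bar\theta,f)$ is continuous in $h\geq 0$ and measurable in $\bar\theta$. It is \emph{continuous in measure} if, moreover, for every sequence $f^k\to f$ in $K$ and every $M>0$, the functions
\[
\bar\theta\mapsto\max_{0\le h\le M}\bigl|\hat q_{i,e}(\bar\theta+h,\bar\theta,f^k)-\hat q_{i,e}(\bar\theta+h,\bar\theta,f)\bigr|
\]
tend to zero locally in measure.
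\end{definition}

Carath\'eodory predictors have measurable costs, since inserting a measurable function into the continuous argument preserves measurability.

\begin{corollary}\label{cor:measure}
If the network inflow rates are locally integrable and all predictors are continuous in measure, then a DPE exists on $[0,\infty)$. Neither causality nor FIFO is required.
\end{corollary}

\begin{proof}
Take $H_v^n=\infty$ for $n\ge1$. By equicontinuity, the sequences in Definition~\ref{def:along} converge in $K$. A diagonal argument shows that every subsequence has a further subsequence with the following property: for almost every $\bar\theta$, all functions $\hat T_{i,e}(\cdot,\bar\theta,f^k)$ converge locally uniformly on $[\bar\theta,\infty)$ to the continuous functions $\hat T_{i,e}(\cdot,\bar\theta,f)$. Their compositions then converge as well, so the costs converge almost everywhere along this subsequence. Hence the full sequence of costs converges locally in measure, and Theorem~\ref{thm:main} applies.
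\end{proof}

\begin{remark}
Corollary~\ref{cor:measure} contains the existence theorem of~\cite{GHKM}. There, $p$-continuity means that $\hat q_{i,e}(\cdot,\cdot,f)$ is continuous, and that weak convergence of the inflow rates in $L^p([0,M])$ implies uniform convergence of the predictions on $[0,M]\times D$. Here $D$ is any compact interval, and the inflows are cut off at time $M$. If all $u_i$ are locally $p$-integrable, then $K$ is bounded in $L^p([0,M])$. By Lemma~\ref{lem:K}(ii), convergence in $K$ then implies weak convergence in $L^p([0,M])$. For a causal predictor, the cut-off has no effect when $\bar\theta\le M$. Thus causal $p$-continuous predictors are continuous in measure.
\end{remark}

By Lemma~\ref{lem:K}(i), the \emph{perfect predictor} $\hat q_{i,e}(\theta,\bar\theta,f)=q_e(\theta)$ is continuous in measure. It may therefore be used by some commodities while the others use any predictors that are continuous in measure. Since Theorem~\ref{thm:main} allows general costs, it also covers tolls.

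\begin{corollary}\label{cor:tolls}
For all locally integrable inflow rates and all tolls $p_{i,e}\ge0$, there is a feasible flow such that, for all $i$, all $e=vw$ and almost all $\theta$,
\[
f^+_{i,e}(\theta)>0\ \Longrightarrow\ c_{i,v}(\theta)=p_{i,e}+c_{i,w}(T_e(\theta)).
\]
Here $c_{i,v}(\theta)$ is the minimum of actual arrival time plus tolls over all simple $v$-$t_i$-paths entered at time $\theta$.
\end{corollary}

\begin{proof}
Add the tolls to the costs of the perfect predictor. Adding constants preserves the convergence shown in the proof of Corollary~\ref{cor:measure}, so Theorem~\ref{thm:main} applies. Deleting a cycle from a walk increases neither its arrival time nor its tolls. Hence the first edge of a cheapest simple path satisfies the stated equation.
\end{proof}

For one commodity with constant inflow rate, these are the tolled dynamic equilibria of~\cite{RSV,GRV}. For zero tolls, they are multi-commodity dynamic equilibria with an unbounded inflow period.

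\subsection{Existence of DPE Under Measurement Noise}

Let $X(\theta,f)\in\R^d$, $d=(2|I|+1)|E|$, be the vector of all values $F^+_{i,e}(\theta)$, $F^-_{i,e}(\theta)$ and $q_e(\theta)$. Let $\Omega$ be the space of continuous paths $y:[0,\infty)\to\R^d$ with $y(0)=0$, with the topology of locally uniform convergence. We write $X(f)\in\Omega$ for the path $X(\cdot,f)$, and $y^\theta:=y(\min\{\cdot,\theta\})$ for the path $y$ stopped at $\theta$.

\begin{definition}
A family of \emph{prediction rules} consists of Borel functions
$\gamma_{i,e}(h,\bar\theta,y,x)\ge0$ of $h,\bar\theta\ge0$, $y\in\Omega$ and $x\in\R_{\ge0}^{I\times E}$.
For each commodity, we require that its rules either do not depend on $x$, or are continuous in $(h,x)$ for fixed $(\bar\theta,y)$. The predictors with \emph{measurement error} $\omega\in\Omega$ are
\[
\hat q^{\,\omega}_{i,e}(\bar\theta+h,\bar\theta,f):=\gamma_{i,e}\bigl(h,\bar\theta,(X(f)+\omega)^{\bar\theta},f^+(\bar\theta)\bigr).
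\]
\end{definition}

Here $f^+(\bar\theta)$ is read as the left derivative of $F^+$, and as $0$ where that does not exist. Thus $\hat q^{\,\omega}$ is causal. A rule that ignores $x$ is an arbitrary Borel function of the look-ahead time, the current time and the observed history. Examples are decision trees, random forests and quantized neural networks.

\begin{theorem}\label{thm:noise}
Let the network inflow rates be locally square-integrable, let $\gamma$ be any family of prediction rules, and let $\eta>0$. Let $\mathbb P$ be the law of $\eta W$, where $W$ is a standard $d$-dimensional Brownian motion. Then, for $\mathbb P$-almost every $\omega$, there is a DPE on $[0,\infty)$ with respect to $\hat q^{\,\omega}$.
\end{theorem}

The idea is to prescribe the observation $y$ instead of the error. The flow $f^y$ that responds to a prescribed observation can be built forward in time. It is a DPE for the error $y-X(f^y)$, and almost every error turns out to have this form.

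We use two known results. The first is the measurable maximum theorem~\cite[Theorem~18.19]{AB}: if a real function $\Gamma(z,r)$ is measurable in $z$ and continuous in $r$, where $r$ ranges over a compact metric space, then a minimizer $r$ can be chosen as a measurable function of $z$. The second is Girsanov's theorem under Novikov's condition~\cite[Section~3.5]{KS}. It refers to the filtration on $\Omega$ generated by the coordinate process.

\begin{theorem}\label{thm:girsanov}
Let $Z:[0,\infty)\times\Omega\to\R^d$ be progressively measurable, with $\sup_y\int_0^M|Z(\theta,y)|^2\,d\theta<\infty$ for every $M$. Then there is a Borel probability measure $\mathbb Q$ on $\Omega$ under which $y-\int_0^{\,\cdot}Z(\theta,y)\,d\theta$ has law $\mathbb P$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Composing the rules along paths gives costs, and hence gaps $\Delta_{i,e}(\theta,y,x)$. These are Borel functions that are continuous in $x$.

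Let $R$ be the set of $r\in[0,1]^{I\times E}$ with $\sum_{e\in\delta^+_v}r_{i,e}=\mathbf 1_{v\in V_i^\circ}$ for all $i$ and $v$. It is non-empty, convex and compact. For $b\in\R^{I\times V}_{\ge0}$ and $e=vw$, put $(b\cdot r)_{i,e}:=b_{i,v}r_{i,e}$. Define
\[
\Gamma(\theta,y,b,r):=\sum_{i,e}r_{i,e}\,\Delta_{i,e}(\theta,y,b\cdot r)\ge0 .
\]

\begin{claim}\label{cl:static}
There is a Borel function $r^*(\theta,y,b)\in R$ with $\Gamma(\theta,y,b,r^*(\theta,y,b))=0$ for all $(\theta,y,b)$.
\end{claim}

\begin{proof}
Fix $(\theta,y,b)$ and map $r\in R$ to the set of $r'\in R$ with $\sum_{i,e}r'_{i,e}\Delta_{i,e}(\theta,y,b\cdot r)=0$. This set is convex. It is non-empty because every $v\in V_i^\circ$ has an outgoing edge with gap zero. The graph is closed because the gaps are continuous in $x$. By Theorem~\ref{thm:KFG}, we get $\min_r\Gamma(\theta,y,b,r)=0$. Now apply the measurable maximum theorem.
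\end{proof}

For $y\in\Omega$, we define $f^y\in K$ successively on the intervals $[n\tmin,(n+1)\tmin)$ by
\begin{equation}\label{eq:response}
f^{y,+}(\theta):=b(\theta,f^y)\cdot r^*\bigl(\theta,y^\theta,b(\theta,f^y)\bigr).
\end{equation}
This is well defined, because the node inflow rates on each interval are determined by the edge inflows on the earlier intervals. To have pointwise values, we fix Borel versions of the $u_i$ and read outflow rates as
\begin{equation}\label{eq:version}
f^-_{i,e}(\theta)=\limsup_{m\to\infty}\,m\bigl(F^-_{i,e}(\theta)-F^-_{i,e}(\theta-1/m)\bigr).
\end{equation}

\begin{claim}\label{cl:drift}
There is a progressively measurable $Z$, with coordinates bounded in absolute value by $|I|\beta(\theta)$, such that $X(\theta,f^y)=\int_0^\theta Z(\xi,y)\,d\xi$ for all $\theta$ and $y$.
\end{claim}

\begin{proof}
We first show by induction on $n$ that $f^{y,+}$ is progressively measurable on $[0,n\tmin)$. If this holds for $n$, then $F^{y,+}$ is adapted until time $n\tmin$. For $\theta\le(n+1)\tmin$, Lemma~\ref{lem:K}(i) shows that $F^{y,-}(\theta)$ is a continuous function of the path $F^{y,+}$ stopped at $\min\{\theta,n\tmin\}$. So $F^{y,-}$ is continuous and adapted, and hence progressively measurable, until time $(n+1)\tmin$. By \eqref{eq:version} and~\eqref{eq:response}, the node inflow rates and $f^{y,+}$ are progressively measurable on the next interval.

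It follows that $X(\theta,f^y)$ is continuous and adapted. By \eqref{eq:outflow} and~\eqref{eq:slope}, its coordinates are locally absolutely continuous, with derivatives bounded by $|I|\beta$. Take for $Z$ the left upper derivative formed as in~\eqref{eq:version}, truncated to this bound.
\end{proof}

Since $\beta$ is locally square-integrable, Theorem~\ref{thm:girsanov} applies to $Z$. Thus the Borel map
\[
\Theta:\Omega\to\Omega,\qquad \Theta(y):=y-X(f^y),
\]
sends some probability measure $\mathbb Q$ to $\mathbb P$. By Lusin's theorem on the Polish space $\Omega$, there are compact sets $\Omega_m$ with $\mathbb Q(\Omega_m)\to1$ on which $\Theta$ is continuous. The sets $\Theta(\Omega_m)$ are compact, and $\mathbb P(\Theta(\Omega_m))\ge\mathbb Q(\Omega_m)$. Hence the range of $\Theta$ contains a Borel set of $\mathbb P$-measure one.

Finally, let $\omega=\Theta(y)$. Then $X(f^y)+\omega=y$. For almost every $\theta$, the gaps of $f^y$ under $\hat q^{\,\omega}$ are therefore $\Delta_{i,e}(\theta,y^\theta,f^{y,+}(\theta))$. Now \eqref{eq:E1} follows from~\eqref{eq:response}, and \eqref{eq:E2} follows from Claim~\ref{cl:static}. So $f^y$ is a DPE.
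\end{proof}

The theorem gives an equilibrium for each individual error path outside a null set. It does not assert that the equilibrium is unique, or that it can be chosen adapted to the error. The null set cannot be removed: the error $\omega=0$ is exceptional for the threshold example of~\cite{GHKM}, and also for the network in Theorem~\ref{thm:counter}.

\section{The Linear Predictor}

The \emph{linear predictor} of~\cite{GHKM} with prediction horizon $H\in(0,\infty]$ is
\[
\hat q^{\mathrm L}_{i,e}(\bar\theta+h,\bar\theta,f)=\bigl(q_e(\bar\theta)+\partial_-q_e(\bar\theta)\min\{h,H\}\bigr)^+ .
\]
We read the left derivative as $0$ on the null set where it does not exist. By~\eqref{eq:slope}, for almost every $\bar\theta$ and all $h\ge0$,
\begin{equation}\label{eq:linear}
\hat q^{\mathrm L}_{i,e}(\bar\theta+h,\bar\theta,f)=\bigl(q_e(\bar\theta)+(f_e^+(\bar\theta)-\nu_e)\min\{h,H\}\bigr)^+ .
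\end{equation}

\subsection{Existence in Acyclic Networks and Under Noise}

In acyclic networks, the node-dependent horizons of Theorem~\ref{thm:main} make continuity with respect to the flow unnecessary for a large class of predictors.

\begin{proposition}\label{prop:acyclic}
Let $G$ be acyclic and the network inflow rates locally integrable. Let all predictors be Carath\'eodory with $\hat q_{i,e}(\bar\theta,\bar\theta,f)=q_e(\bar\theta)$. Suppose that, for some $\delta>0$ and every edge $e=vw$, the function $\hat q_{i,e}(\cdot,\bar\theta,f)$ is determined by
\begin{itemize}
\item the inflows until time $\bar\theta$ into edges whose tail is $v$ or is reachable from $v$, and
\item the inflows until time $\bar\theta-\delta$ into all other edges.
\end{itemize}
Then a DPE exists.
\end{proposition}

\begin{proof}
Number the nodes $v_1,\dots,v_m$ so that every edge leads to a smaller index, and let $\alpha:=\min\{\delta,\tmin\}$. At stage $n=lm+j$, with $l\ge0$ and $1\le j\le m$, raise the horizon of $v_j$ from $l\alpha$ to $(l+1)\alpha$ and keep all other horizons. Any two horizons differ by at most $\alpha$, so this is a schedule.

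Let $f^k$ and $f$ be as in Definition~\ref{def:along} for this stage. Fix $\theta\in[l\alpha,(l+1)\alpha)$ and a path $P$ from $v_j$ with first edge $e$. All these flows have the same inflows until time $\theta$ on the edges leaving $v_1,\dots,v_{j-1}$, and until time $\theta-\delta$ on all edges. Hence they yield the same predictions at time $\theta$ for every edge of $P$ other than $e$. So there is one continuous function $\varphi$, independent of $k$, with
\[
C_{i,P}(\theta,f^k)=\varphi\bigl(q_e^k(\theta)\bigr)\quad\text{and}\quad C_{i,P}(\theta,f)=\varphi\bigl(q_e(\theta)\bigr).
\]
By equicontinuity, $F_e^{k,+}\to F_e^+$ uniformly on $[0,\theta]$. Thus $q_e^k(\theta)\to q_e(\theta)$ by~\eqref{eq:queue}. The costs converge pointwise, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:linear}
Let all commodities use the linear predictor.
\begin{enumerate}
\item[(i)] In an acyclic network, a DPE exists for all locally integrable inflow rates.
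\item[(ii)] In an arbitrary network with locally square-integrable inflow rates, replace $q_e(\bar\theta)$ in~\eqref{eq:linear} by $q_e(\bar\theta)+\eta W_e(\bar\theta)$, where $\eta>0$ and the $W_e$ are independent Brownian motions. Then a DPE exists almost surely.
\end{enumerate}
\end{corollary}

\begin{proof}
The linear predictor is Carath\'eodory, equals $q_e(\bar\theta)$ for $h=0$, and uses only the past of its own edge. So (i) follows from Proposition~\ref{prop:acyclic}. Formula~\eqref{eq:linear} defines a prediction rule that is continuous in $(h,x)$. So (ii) follows from Theorem~\ref{thm:noise}.
\end{proof}

\subsection{A Network Without a Dynamic Prediction Equilibrium}

\begin{theorem}\label{thm:counter}
For every $H\in(0,\infty]$, there is a network with six nodes, exactly one directed cycle and five commodities with bounded continuous inflow rates on $[0,\infty)$ in which no DPE exists for the linear predictor.
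\end{theorem}

The inflow rates are built from the Weierstrass function
\[
\rho(\theta):=\sum_{k\ge1}4^{-k}\cos(2\pi\,64^k\theta),\qquad |\rho|\le\tfrac13 .
\]
Properties like the next one are classical (cf.~\cite{Jarnik}). We include a proof for completeness.

\begin{lemma}\label{lem:rough}
If $g$ is locally Lipschitz on an open set $O\subseteq\R$, then $\{\theta\in O:\rho(\theta)=g(\theta)\}$ is a null set.
\end{lemma}

\begin{proof}
Otherwise $\rho$ is $L$-Lipschitz, for some $L$, on a compact set $N$ of Lebesgue measure $|N|>0$. Let $h_k:=64^{-k}/2$. A shift by $h_k$ preserves the terms of the series with index above $k$ and reverses the sign of term $k$. It changes the sum of the earlier terms by at most $\pi\,64^{-k}\sum_{j<k}16^j<4^{-k}/4$. For $\theta\in N_k:=N\cap(N-h_k)$, we therefore have
\[
Lh_k\ge|\rho(\theta+h_k)-\rho(\theta)|\ge4^{-k}\bigl(2|\cos(2\pi\,64^k\theta)|-\tfrac14\bigr).
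\]
For large $k$, this forces $|\cos(2\pi\,64^k\theta)|\le\frac14$ on $N_k$. Since $|N\setminus N_k|\to0$, we get
\[
\limsup_k\int_N\cos^2(2\pi\,64^k\theta)\,d\theta\le|N|/16 .
\]
By the Riemann--Lebesgue lemma, these integrals tend to $|N|/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
It suffices to treat $H\ge2$. Indeed, multiplying all transit times by $\kappa>0$ and replacing $u_i(\theta)$ by $u_i(\theta/\kappa)$ rescales time, and turns an example for horizon $2$ into one for horizon $2\kappa$.

The nodes are $s,r,a,b,c,t$, and the edges and commodities are as follows. The only directed cycle is $srs$.
\[
\begin{array}{c|ccccccccc}
e&sa&sb&at&bt&rc&sr&rs&bc&ca\\\hline
\tau_e&1&1&1&2&1&1&1&2&3\\
\nu_e&1&2&1&1&1&8&8&8&8
\end{array}
\]
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\\hline
(s_i,t_i)&(s,t)&(s,c)&(r,a)&(a,t)&(b,t)\\
u_i(\theta)&4&4&4&2+\rho(\theta)+(1+\theta)^{-2}&2+\rho(\theta)
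\end{array}
\]
The rough rates $u_4$ and $u_5$ will allow commodity~1 to split its flow only if two queue lengths follow prescribed lines. Commodities 3 and~2 will react to such a split in a way that moves one queue off its line.

Suppose that $f$ is a DPE. We consider only times $\theta\in J:=(0,\frac14)$, and we ignore null sets throughout. We compare predicted travel times $C_{i,P}(\theta,f)-\theta$, computed by~\eqref{eq:linear}. We declare an edge inactive only if every walk to the sink that starts with it is strictly slower than some simple path. The argument thus covers both definitions in Remark~\ref{rem:active}.

No flow leaves any edge during $J$, so each commodity enters only edges that leave its source. Commodity~2 does not enter $sa$, as $c$ is unreachable from $a$. It follows that the edges of capacity $8$ have no actual or predicted queue, and that every edge satisfies
\[
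q_e(\theta)/\nu_e\le3\theta\le\tfrac34 .
\]
Commodity~4 must use $at$. Commodity~5 uses $bt$, which takes at most $\frac{11}4$, whereas $bcat$ takes at least $6$. Hence $f^+_{at}=u_4>1$ and $f^+_{bt}=u_5>1$. The predicted exit times of these two edges are therefore strictly increasing in the entry time, and
\begin{equation}\label{eq:qdiff}
q_{at}(\theta)-q_{bt}(\theta)=\int_0^\theta(u_4-u_5)=1-\frac1{1+\theta}.
\end{equation}
Define
\[
x:=f^+_{sa},\qquad A:=q_{sa}-\theta,\qquad B:=\tfrac12q_{sb}-\theta,\qquad S:=u_4A-u_5B .
\]
The functions $A$ and $B$ are Lipschitz and vanish at time $0$.

\begin{claim}\label{cl:one}
Commodity~1 sends $x$ into $sa$ and $4-x$ into $sb$. If $S>0$, then $x=0$. If $S<0$, then $x=4$.
\end{claim}

\begin{proof}
The path $sat$ reaches $a$ after $h_a:=1+\theta+A\le\frac74$ time units, and $sbt$ reaches $b$ after $h_b:=1+\theta+B\le\frac74$. Every other $s$-$t$-walk enters its last edge, $at$ or $bt$, after at least $3$ time units. It is therefore strictly slower than one of these two paths.

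Since $h_a,h_b\le H$, the predicted travel times of $sat$ and $sbt$ are $1+q_{at}+u_4h_a$ and $2+q_{bt}+u_5h_b$. By~\eqref{eq:qdiff}, their difference is
\[
-\frac1{1+\theta}+(u_4-u_5)(1+\theta)+u_4A-u_5B=S .\qedhere
\]
\end{proof}

\begin{claim}\label{cl:two}
If $x\le2$, then $f^+_{sb}=4-x$. If $x=4$, then $f^+_{sb}=4$.
\end{claim}

\begin{proof}
For commodity~3, the only walk starting with $rc$ is $rca$, and it takes $4+q_{rc}\in[4,\frac{19}4]$. For commodity~2, the only walk starting with $sb$ is $sbc$, and it takes $3+\frac12q_{sb}\in[3,\frac{15}4]$.

Let $x\le2$. Then $rsa$ takes $2+(q_{sa}+x-1)^+\le\frac{15}4$. So commodity~3 avoids $rc$, and $f^+_{rc}=0$. Consequently $src$ takes $2+(q_{rc}-1)^+=2$, and commodity~2 avoids $sb$. Thus $f^+_{sb}=4-x$.

Let $x=4$. An $r$-$a$-walk starting with $rs$ either ends with $ca$ and has transit time at least $6$, or ends with $sa$. In the second case, it has transit time at least $2$ and a predicted waiting time of at least $3$ on $sa$. Either way it takes at least $5$, so commodity~3 uses only $rc$, and $f^+_{rc}=4$.

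Similarly, an $s$-$c$-walk starting with $sr$ either ends with $bc$ and has transit time at least $5$, or ends with $rc$. In the second case, it has transit time at least $2$ and a predicted waiting time of at least $3$ on $rc$. So commodity~2 uses only $sb$, and $f^+_{sb}=4$.
\end{proof}

\begin{claim}\label{cl:three}
We have $S\neq0$ almost everywhere on $J$.
\end{claim}

\begin{proof}
Write $S=(2+\rho)(A-B)+(1+\theta)^{-2}A$. On the open set $\{A\ne B\}$, the equation $S=0$ says that $\rho$ equals the locally Lipschitz function
$-2-(1+\theta)^{-2}A/(A-B)$.
By Lemma~\ref{lem:rough}, this happens only on a null set.

All other zeros of $S$ lie in the set $N:=\{\theta\in J:A=B=0\}$. A Lipschitz function has derivative zero almost everywhere on its zero set, so $A'=B'=0$ almost everywhere on $N$. On $N$, the queues $q_{sa}=\theta$ and $q_{sb}=2\theta$ are positive. Hence~\eqref{eq:slope} gives $x=2$ and $f^+_{sb}=4$ almost everywhere on $N$. By Claim~\ref{cl:two}, however, $x=2$ implies $f^+_{sb}=2$. So $N$ is a null set.
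\end{proof}

By Claims~\ref{cl:one} and~\ref{cl:three}, $x\in\{0,4\}$ almost everywhere. In both cases Claim~\ref{cl:two} gives $f^+_{sb}=4$. Therefore $q_{sb}=2\theta$, $B=0$ and $S=u_4A$ throughout $J$.

Where $A>0$, we have $x=0$ and $q_{sa}>0$, so $A'=-2$. Where $A<0$, we have $x=4$, so $A'=2$. Thus $(A^2)'\le0$ almost everywhere, and $A(0)=0$ implies $A=0$ on $J$. But then $S=0$ on $J$, contradicting Claim~\ref{cl:three}.
\end{proof}

\begin{remark}
The example has three sinks and uses nowhere differentiable inflow rates. It does not decide whether the linear predictor always admits a DPE in cyclic networks with a single sink, or with piecewise constant inflow rates.
\end{remark}

\section{List of Notations}

\begin{tabular}{lp{10.5cm}}
\textbf{Symbol}&\textbf{Description}\\\hline
$b_{i,v}$, $\beta$&node inflow rate and its flow-independent upper bound\\
$K$&compact set of deterministic flows with inflow rates at most $\beta$\\
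$V_i^\circ$, $\Pa_{i,v}$&nodes at which commodity $i$ chooses an edge; simple $v$-$t_i$-paths\\
$C_{i,P}$, $\Delta_{i,e}$&cost of a path and gap of an edge\\
$H^n_v$, $D^n_v$&horizon of node $v$ after stage $n$; interval added in that stage\\
$X(f)$, $\Omega$&history of cumulative flows and queues; space of observed paths\\
$\gamma_{i,e}$, $\hat q^{\,\omega}$&prediction rule; induced predictor with measurement error $\omega$\\
$\hat q^{\mathrm L}$, $H$&linear predictor and its prediction horizon
\end{tabular}

\end{document}
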